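\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\NN{{\mathcal N}}
\newcommand\SSS{{\mathcal S}}
\newcommand\WW{{\mathcal W}}
\newcommand\cl{\mathrm{cl}}
\newcommand\dom{\mathrm{dom}}
\newcommand\tl{\vartriangleleft}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{^{\mathord{\frown}}}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Aronszajn Compacta and Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
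\maketitle

\begin{abstract}
Martin's Maximum implies that no Aronszajn compactum is hereditarily
Lindel\"of; this answers a question of Hart and Kunen. It also implies that
every hereditarily Lindel\"of $\aleph_0$--dissipated compactum has an at most
two-to-one map into a metric space.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Spaces are Hausdorff, maps between spaces are continuous, and $Q$ is the
Hilbert cube. HS and HL abbreviate ``hereditarily separable'' and
``hereditarily Lindel\"of''. We start from a notion due to Hart and
Kunen \cite{HK}.

\begin{definition}
\label{def-ar}
An \emph{Aronszajn compactum} is a first countable compactum of weight
$\aleph_1$ which is homeomorphic to some $X\subseteq[0,1]^{\omega_1}$ with the
following property: for all $\alpha$ in some club $C\subseteq\omega_1$, the map
$x\mapsto x\res\alpha$ on $X$ has only countably many fibers with more than one
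point.
\end{definition}

These fibers form an Aronszajn tree. The main theorem of \cite{HK} is that
under $\diamondsuit$ there is an Aronszajn compactum which is HS and HL; its
tree can be made either Suslin or special. A related inverse limit, built from
a Suslin tree, appears in \cite[Theorem 6]{BFNT}. Hart and Kunen ask whether
ZFC alone provides an HL Aronszajn compactum. The answer is no. Let MM denote
Martin's Maximum, which is consistent relative to a supercompact
cardinal \cite{FMS}.

\begin{theorem}
\label{thm-ar}
Assuming MM, every Aronszajn compactum has an uncountable discrete subspace,
and hence is neither HS nor HL.
\end{theorem}

So the existence of an HL Aronszajn compactum is independent of ZFC, relative
to that large cardinal. The proof needs the tree structure only on one
uncountable set of points. In Sections \ref{sec-types}--\ref{sec-discrete} we
show:

\begin{theorem}
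\label{thm-sub}
Assume MM. Let $X$ be a first countable compactum with $w(X)\le\aleph_1$. Let
$Y\subseteq X$ be uncountable, and suppose that $f(Y)$ is countable for every
map $f:X\to Q$. Then $Y$ has an uncountable discrete subspace.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-ar}]
With $X$ and $C$ as in Definition \ref{def-ar}, choose for each $\alpha\in C$ a
point $x_\alpha$ whose fiber at level $\alpha$ is not a singleton. Let
$Y=\{x_\alpha:\alpha\in C\}$. By first countability, each point has singleton
fibers from some level on, so $Y$ is uncountable. For $\gamma\in C$, the set
$\{x_\alpha\res\gamma:\alpha\in C\setminus\gamma\}$ is countable, and every map
$X\to Q$ factors through one of these projections. Thus Theorem \ref{thm-sub}
applies.
\end{proof}

First countability cannot be dropped from Theorem \ref{thm-sub}, since Moore's
L-space \cite{MoL} has only countable metric images. For HL compacta, the bound
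on the weight is not needed:

\begin{corollary}
\label{cor-hl}
Assume MM. If $X$ is an HL compactum and $Y\subseteq X$ is uncountable, then
some map $X\to Q$ is 1-1 on an uncountable subset of $Y$.
\end{corollary}
\begin{proof}
We may assume that $|Y|=\aleph_1$. Fix a map $F:X\to[0,1]^{\omega_1}$ which is
1-1 on $Y$. Then $F(X)$ is an HL compactum, so it is first countable and has no
uncountable discrete subspace. By Theorem \ref{thm-sub}, $g(F(Y))$ is
uncountable for some $g:F(X)\to Q$.
\end{proof}

The question of Hart and Kunen is a special case of a problem of Fremlin: is it
consistent that every HL compactum has a finite-to-one, or even an at most
two-to-one, map into a metric space? See \cite[44Qc]{Fr} and the survey
\cite{GM}. Under PFA, Gruenhage \cite{Gr} proved the associated basis
conjecture for cometrizable spaces, and Kunen \cite{KuL} ruled out examples
which resemble Filippov's space. Those arguments need a single metric image
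which separates uncountably many of the relevant points. Corollary \ref{cor-hl}
provides such an image. With it we settle Fremlin's problem for the following
class, introduced by Kunen \cite{KuD}.

\begin{definition}
Let $X$ be compact. A \emph{loose family} for $f:X\to Q$ is a disjoint family
of closed subsets of $X$ which all have the same uncountable image. The map $f$
is \emph{$\kappa$--tight} iff it has no loose family of size $\kappa$. It is
\emph{finer} than $g$ iff $g$ is constant on each fiber of $f$. The space $X$
is \emph{$\kappa$--dissipated} iff for every $g:X\to Q$ there is a finer
$\kappa$--tight $f:X\to Q$.
\end{definition}

The property weakens as $\kappa$ grows. Compact linearly ordered spaces and
Aronszajn compacta are already $2$--dissipated \cite{KuD,HK}. In Section
\ref{sec-dis} we prove:

\begin{theorem}
\label{thm-dis}
Assume MM. For an HL compactum $X$, the following are equivalent:
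\begin{enumerate}
\item There is an at most two-to-one map $X\to Q$.
\item There is a finite-to-one map $X\to Q$.
\item $X$ is $\aleph_0$--dissipated.
\end{enumerate}
\end{theorem}

This falls short of a full solution of Fremlin's problem. Under MM, that
problem is now equivalent to the first half of:

\begin{question}
Does MM imply that every HL compactum is $\aleph_0$--dissipated? Does Theorem
\ref{thm-ar} follow from PFA?
\end{question}

We go beyond PFA only in Lemma \ref{lemma-seq}. Our use of a Countryman order,
and of the side branches of subtrees lying in a countable model, is suggested
by Moore's proof of the five element basis theorem \cite{MoB}, although we do
not use that theorem. The forcing arguments follow Todor\v cevi\'c's method of
side conditions \cite{To}. The additional ingredient is a sequence of points of
$X$ which are limits of side branches for all subtrees at once.

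\section{Types and Limit Points}
\label{sec-types}

A \emph{Countryman order} is an uncountable linear order whose square, ordered
coordinatewise, is a union of countably many chains. Shelah \cite{Sh}
constructed one of size $\aleph_1$ in ZFC. We use the following standard facts
about such an order. Its reverse and its uncountable suborders are Countryman.
Each of its finite powers is a union of countably many chains. It has no
increasing or decreasing $\omega_1$--sequence. It has no uncountable subset of
real type, so its elements determine only countably many cuts in any countable
subset.

Theorem \ref{thm-sub} reduces to a one-sided statement.

\begin{proposition}
\label{prop-left}
Assume MM. Let $X,Y$ be as in Theorem \ref{thm-sub}, with $|Y|=\aleph_1$, and
let $\tl$ be any Countryman order on $Y$. Then there is an uncountable
$Y'\subseteq Y$ such that $x\notin\cl\{x'\in Y':x'\tl x\}$ for all $x\in Y'$.
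\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
Shrink $Y$ to size $\aleph_1$ and give it a Countryman order. Apply Proposition
\ref{prop-left} to get $Y'$. Apply it again to $Y'$ with the reverse order. The
resulting set is discrete.
\end{proof}

Until the end of Section \ref{sec-discrete}, fix $X$, $Y$, $\tl$ as in the
proposition, with $X\subseteq[0,1]^{\omega_1}$. List $Y$ without repetition as
$\{x_a:a<\omega_1\}$, and write $a\tl b$ for $x_a\tl x_b$.

\begin{notation}
For $\gamma\le a<\omega_1$, the \emph{type} of $a$ at \emph{level} $\gamma$ is
\[
\tau_\gamma(a)=\bigl(x_a\res\gamma,\ \{c<\gamma:c\tl a\}\bigr).
\]
Its second coordinate is its \emph{cut}. Let
$T_\gamma=\{\tau_\gamma(a):a\ge\gamma\}$. For $\beta\le\gamma$, we call
$\tau_\beta(a)$ a \emph{restriction} of $\tau_\gamma(a)$, and $\tau_\gamma(a)$
an \emph{extension} of $\tau_\beta(a)$. If $u=\tau_\gamma(a)$, let
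\[
K(u)=\{x\in X:x\res\gamma=x_a\res\gamma\}.
\]
For types $u,v$, write $u\tl v$ iff some $c$ below both levels is in the cut of
$v$ but not in the cut of $u$.

For $n$--tuples, $\tau_\gamma$ and restriction act coordinatewise, and $\tl$
means $\tl$ in every coordinate. Also $K(\vec u)=\prod_k K(u_k)$ and
$x(\vec a)=(x_{a_k})_{k<n}$.
\end{notation}

Each $T_\gamma$ is countable, by the hypothesis on $Y$ and the fact about cuts.
If $a$ has type $u$, $b$ has type $v$, and $u\tl v$, then $a\tl b$.

\begin{definition}
An \emph{$n$--tree} is a set $B\subseteq\bigcup_{\gamma<\omega_1}(T_\gamma)^n$
which is closed under restriction. A \emph{tree} is an $n$--tree for some
$n\ge1$. Let $B_\gamma=B\cap(T_\gamma)^n$, and let $B^\infty$ be the set of
elements of $B$ with uncountably many extensions in $B$.
\end{definition}

Since the levels are countable, each element of $B^\infty$ has extensions in
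$B^\infty$ at all higher levels.

\begin{definition}
\label{def-fit}
Let $\delta<\omega_1$ be a limit ordinal and let $y\in X^{T_\delta}$. For
$\vec s\in(T_\delta)^n$, put $y(\vec s)=(y(s_k))_{k<n}\in X^n$. If $B$ is an
$n$--tree and $\vec s\in B_\delta$, then $y$ \emph{fits} $(B,\vec s)$ iff every
neighborhood of $y(\vec s)$ includes $K(\vec u)$ for some $\vec u\in B^\infty$
of level $<\delta$ with $\vec u\tl\vec s$. We say that $y$ \emph{fits} $B$ iff
it fits $(B,\vec s)$ for all $\vec s\in B_\delta$.
\end{definition}

Thus $y(\vec s)$ is a limit of parts of $B$ which branch off $\vec s$ to the
left. The set of $y$ which fit $(B,\vec s)$ is closed in $X^{T_\delta}$.

Fix a regular $\theta>2^{\aleph_1}$ and a much larger regular $\lambda$. A
\emph{model} is a countable $M\prec H(\lambda)$ which contains $\theta$, $X$,
$\langle x_a:a<\omega_1\rangle$ and $\tl$. For any countable elementary
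submodel $M$, let $\delta_M=M\cap\omega_1$. For a model $M$, let
\[
\Lambda(M)=\{y\in X^{T_{\delta_M}}: y\text{ fits every tree }B\in M\}.
\]

\begin{lemma}
\label{lemma-left}
Let $M$ be a model, $\delta=\delta_M$, $B\in M$ an $n$--tree, and
$\vec s\in B_\delta$. Then $\vec u\tl\vec s$ for some $\vec u\in B^\infty$ of
level $<\delta$.
\end{lemma}
\begin{proof}
In $M$, fix a function which assigns to each $\vec v\in B$ a tuple
$\vec a(\vec v)$ of type $\vec v$. Since $(\omega_1,\tl)^n$ is a countable
union of chains, $\vec a(\vec s)$ belongs to a chain $L\in M$. Let
$A=\{\vec v\in B:\vec a(\vec v)\in L\}$. Let $A'$ be the set of $\vec v\in A$
such that $\vec a(\vec w)\tl\vec a(\vec v)$ for uncountably many $\vec w\in A$.

The set $A\setminus A'$ is countable. Otherwise we could recursively choose
$\vec v_\xi\in A\setminus A'$, for $\xi<\omega_1$, so that the tuples
$\vec a(\vec v_\xi)$ are pairwise disjoint and none is $\tl$ an earlier one.
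These tuples lie in a chain, so they would be $\tl$--increasing, which is
impossible. Hence $A\setminus A'\subseteq M$, and $\vec s\in A'$.

The chain $\{\vec a(\vec v):\vec v\in A'\}$ has no decreasing
$\omega_1$--sequence, so it has a countable coinitial subset in $M$. Thus for
some $\vec v\in A'\cap M$, the tuple $\vec c=\vec a(\vec v)$ is coordinatewise
at most $\vec a(\vec s)$. In fact $\vec c\tl\vec a(\vec s)$, since the entries
of $\vec c$ are in $M$ and those of $\vec a(\vec s)$ are not. Fix
$\gamma<\delta$ greater than all entries of $\vec c$. Among the $\vec w\in A$
with $\vec a(\vec w)\tl\vec c$, uncountably many have the same restriction
$\vec u$ to level $\gamma$. Then $\vec u\in B^\infty$, and $\vec c$ witnesses
$\vec u\tl\vec s$.
\end{proof}

\begin{lemma}
\label{lemma-nonempty}
$\Lambda(M)\ne\emptyset$ for every model $M$.
\end{lemma}
\begin{proof}
Let $\delta=\delta_M$. By compactness, it is enough to fit finitely many pairs
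$(B^j,\vec s^{\,j})$ with $B^j\in M$. Let $\vec s\in(T_\delta)^n$ list without
repetition all entries of the $\vec s^{\,j}$, and write
$\vec s^{\,j}=\vec s\circ e_j$. Let $B$ consist of all $n$--tuples $\vec v$ of
types, of a common level, such that $\vec v\circ e_j\in B^j$ for every $j$.
Then $B\in M$ is a tree and $\vec s\in B_\delta$.

Take $\vec u$ from Lemma \ref{lemma-left}; note that $\vec u\in M$. For $\beta$
at least the level of $\vec u$, let
\[
F_\beta=\cl\bigcup\{K(\vec v):\vec v\in B^\infty\text{ is an extension of }
\vec u\text{ of level }\beta\}.
\]
These sets are non-empty and decreasing, so there is a point
$\vec z\in M\cap\bigcap_\beta F_\beta$. Let $V$ be any neighborhood of
$\vec z$. By first countability, $M$ includes a local base at $\vec z$
consisting of basic open sets. So there is an open $O$ with
$\vec z\in O\subseteq V$ which depends only on coordinates below some
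$\beta<\delta$, where we may take $\beta$ above the level of $\vec u$. Since
$\vec z\in F_\beta$, the set $O$ meets, and therefore includes, some
$K(\vec v)$ from the definition of $F_\beta$. Also $\vec v\tl\vec s$. Hence any
$y$ with $y(\vec s)=\vec z$ fits $(B,\vec s)$.

Such a $y$ also fits each $(B^j,\vec s^{\,j})$. Given a neighborhood
$\prod_k V_k$ of $\vec z\circ e_j$, apply the above to
$V=\prod_{l<n}\bigcap\{V_k:e_j(k)=l\}$, where an empty intersection is $X$, and
use $\vec v\circ e_j$.
\end{proof}

\section{Choosing the Limit Points}
\label{sec-choose}

Each point of $\Lambda(M)$ serves only the countably many trees in $M$. We now
choose points which serve every tree on a club. For models $M,N$, write
$M\sqsubseteq N$ iff $M\subseteq N$ and $\delta_M=\delta_N$. In that case
$\Lambda(N)\subseteq\Lambda(M)$.

\begin{lemma}
\label{lemma-stable}
For every model $M_0$, there are a model $M\sqsupseteq M_0$ and a point $y$
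such that $y\in\Lambda(N)$ for all models $N\sqsupseteq M$.
\end{lemma}
\begin{proof}
Let $Z=X^{T_\delta}$, where $\delta=\delta_{M_0}$. This is a first countable
compactum of weight at most $\aleph_1$. So we may list pairs of closed sets
$(C^0_\nu,C^1_\nu)$, for $\nu<\omega_1$, such that $C^0_\nu\cup C^1_\nu=Z$ and
such that for any two distinct points there is a $\nu$ for which neither
$C^0_\nu$ nor $C^1_\nu$ contains both.

Call $(M,H)$ \emph{stable} iff $M\sqsupseteq M_0$, $H\subseteq Z$ is closed,
and $H\cap\Lambda(N)\ne\emptyset$ for all $N\sqsupseteq M$. We build stable
pairs $(M_\nu,H_\nu)$, for $\nu<\omega_1$, with the $M_\nu$ increasing and the
$H_\nu$ decreasing. By Lemma \ref{lemma-nonempty}, we can start with $H_0=Z$.

If $(M_\nu,H_\nu\cap C^0_\nu)$ is stable, let it be the next pair. If not,
choose $M_{\nu+1}\sqsupseteq M_\nu$ with
$H_\nu\cap C^0_\nu\cap\Lambda(M_{\nu+1})=\emptyset$, and let
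$H_{\nu+1}=H_\nu\cap C^1_\nu$. This pair is stable, since for
$N\sqsupseteq M_{\nu+1}$ the non-empty set $H_\nu\cap\Lambda(N)$ misses
$C^0_\nu$. At limit stages take the union of the models and the intersection of
the closed sets; compactness preserves stability.

Now $\bigcap_\nu H_\nu$ is a single point $y$. Since $\{y\}$ is a $G_\delta$
set, compactness gives a $\nu<\omega_1$ with $H_\nu=\{y\}$. Let $M=M_\nu$.
\end{proof}

A set $\SSS\subseteq[H(\theta)]^\omega$ is \emph{projective stationary} iff
$\{P\in\SSS:P\cap\omega_1\in S\}$ is stationary for every stationary
$S\subseteq\omega_1$. Feng and Jech \cite{FJ} proved that under MM, every
projective stationary set includes an increasing continuous $\in$--chain of
length $\omega_1$.

\begin{lemma}
\label{lemma-seq}
Assume MM. There are a club $E_0$ of countable limit ordinals and points
$y^\delta\in X^{T_\delta}$, for $\delta\in E_0$, such that for every tree $B$,
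the set $\{\delta\in E_0:y^\delta\text{ fits }B\}$ includes a club.
\end{lemma}
\begin{proof}
All trees belong to $H(\omega_2)$. For a countable $P\prec H(\theta)$, call a
tree $B$ \emph{harmless} for $P$ iff $h(B)<\delta_P$ for every function
$h:H(\omega_2)\to\omega_1$ in $P$. Let $\SSS$ be the set of countable
$P\prec H(\theta)$ such that some $y\in X^{T_{\delta_P}}$ fits all trees which
are harmless for $P$.

We check that $\SSS$ is projective stationary. Fix a stationary
$S\subseteq\omega_1$ and a club $\CC\subseteq[H(\theta)]^\omega$. Take a model
$M_0$ with $\CC\in M_0$ and $\delta_{M_0}\in S$. Get $M$ and $y$ from Lemma
\ref{lemma-stable}, and let $P=M\cap H(\theta)$. Then $P\in\CC$ and
$\delta_P\in S$. Suppose that $B$ is harmless for $P$, and let
\[
N=\{h(B):h\in M\text{ is a function with domain }H(\omega_2)\}.
\]
By the Tarski--Vaught test, $N$ is a model, and $M\cup\{B\}\subseteq N$. Every
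function from $H(\omega_2)$ to $\omega_1$ lies in $H(\theta)$, so
$\delta_N=\delta_M$ by harmlessness. Hence $y\in\Lambda(N)$, and $y$ fits $B$.
Thus $P\in\SSS$.

Let $\langle P_\xi:\xi<\omega_1\rangle$ be an increasing continuous
$\in$--chain in $\SSS$. Let $E_0$ be the club of limit $\delta$ with
$P_\delta\cap\omega_1=\delta$, and let $y^\delta$ witness $P_\delta\in\SSS$.
Given $B$, there are club many $\delta\in E_0$ such that $h(B)<\delta$ for all
$h:H(\omega_2)\to\omega_1$ in $\bigcup_{\xi<\delta}P_\xi=P_\delta$. For these
$\delta$, the point $y^\delta$ fits $B$.
\end{proof}

\section{Constructing Discrete Subspaces}
\label{sec-discrete}

In this section assume MM, and fix $E_0$ and the $y^\delta$ from Lemma
\ref{lemma-seq}. If $\delta\in E_0$ and all entries of $\vec a$ are at least
$\delta$, we abbreviate $y^\delta(\tau_\delta(\vec a))$ to $y^\delta(\vec a)$.

The first lemma turns closed sets which miss the limit points into closed sets
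which miss points of $Y$. It will be used twice.

\begin{lemma}
\label{lemma-sep}
Let $\Sigma\subseteq E_0$ be stationary, $I\subseteq\omega_1$, and $n\ge1$. For
$i\in I$, let $\vec a^{\,i}\in(\omega_1\setminus i)^n$, and let
$W_i\subseteq X^n$ be closed, with $y^\gamma(\vec a^{\,i})\notin W_i$ for all
$\gamma\in\Sigma\cap i$. Then there is a $\varphi:I\to\omega$ such that for all
$i,j$:
\[
\varphi(i)=\varphi(j)\ \ \&\ \ \vec a^{\,j}\tl\vec a^{\,i}
\quad\to\quad x(\vec a^{\,j})\notin W_i. \tag{$*$}
\]
\end{lemma}
\begin{proof}
We may assume that $I$ is uncountable. For $\gamma\le i$, write $t_\gamma(i)$
for $\tau_\gamma(\vec a^{\,i})$. For $\gamma\le i,j$, say that $i$
\emph{avoids} $j$ \emph{at} $\gamma$ iff
\[
K(t_\gamma(j))\cap W_i=\emptyset\qquad\text{or}\qquad
\tau_\gamma(a^i_k)\tl\tau_\gamma(a^j_k)\text{ for some }k<n.
\]
This relation has the following properties; (b) uses compactness.
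\begin{itemize}
\item[(a)] If $i$ avoids $j$ at $\gamma$, then $(*)$ holds for $i,j$, and $i$
avoids $j$ at every $\gamma'$ with $\gamma\le\gamma'\le\min(i,j)$.
\item[(b)] If $i$ avoids $j$ at a limit ordinal $\gamma$, then $i$ avoids $j$
at some smaller ordinal.
\item[(c)] Whether $i$ avoids $j$ at $\gamma$ depends on $j$ only through
$t_\gamma(j)$.
\end{itemize}

Let $\PPP$ consist of the pairs $p=(\varphi_p,D_p)$ such that $\varphi_p$ is a
finite partial function from $I$ to $\omega$ satisfying $(*)$, $D_p$ is a
finite subset of $\omega_1$, and whenever $\varphi_p(i)=\varphi_p(j)$,
$\gamma\in D_p$, and $\gamma\le i,j$:
\[
t_\gamma(i)=t_\gamma(j),\quad\text{or $i$ and $j$ avoid each other at $\gamma$.}
\tag{$**$}
\]
Order $\PPP$ by reverse inclusion in each coordinate. Any $i\in I$ can be added
to the domain of $\varphi_p$ by giving it an unused value. So PFA yields
$\varphi$ once we show that $\PPP$ is proper.

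Let $M$ be a countable elementary submodel of a large enough $H(\chi)$
containing all the objects above. Let $\delta=\delta_M$ and $p\in\PPP\cap M$.
Then $p'=(\varphi_p,D_p\cup\{\delta\})$ is a condition, and we show that it is
$(M,\PPP)$--generic. Fix a dense open $\DD\in M$ and an $r\in\DD$ with
$r\le p'$. We must find a $q\in\DD\cap M$ compatible with $r$.

Extending $r$, we may assume that $\dom(\varphi_r)\setminus\delta$ is
non-empty; list it as $i_0<\dots<i_{m-1}$. By (a) and (b), fix $\beta<\delta$
above $(\dom(\varphi_r)\cup D_r)\cap\delta$ such that whenever $i_k$ avoids
$i_l$ at $\delta$, it does so at $\beta$. Let $G=(D_r\cap\delta)\cup\{\beta\}$.
Call $(q,\varepsilon)$ a \emph{copy} iff $q\in\DD$,
$\beta<\varepsilon<\omega_1$, and:
\begin{enumerate}
\item $\varphi_q\res\varepsilon=\varphi_r\res\delta$ and
$D_q\cap\varepsilon=D_r\cap\delta$.
\item $\dom(\varphi_q)\setminus\varepsilon$ has exactly $m$ elements
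$j_0<\dots<j_{m-1}$, with $\varphi_q(j_k)=\varphi_r(i_k)$ and
$t_\beta(j_k)=t_\beta(i_k)$ for $k<m$.
\item For $\gamma\in G$ and $k,l<m$: $j_k$ avoids $j_l$ at $\gamma$ iff $i_k$
avoids $i_l$ at $\gamma$.
\end{enumerate}
Since $T_\beta\subseteq M$, the set of copies belongs to $M$. The pair
$(r,\delta)$ is a copy. For every copy we have:
\begin{itemize}
\item[(d)] If $\gamma\in G$ and $i_k,i_l$ avoid each other at $\gamma$, then
$i_k,j_l$ avoid each other at $\gamma$.
\end{itemize}
Indeed, $i_k$ avoids $j_l$ by (2) and (c). By (3), $j_l$ avoids $j_k$, so it
avoids $i_k$ by (2) and (c).

Let $B\in M$ be the $nm$--tree of all restrictions of the tuples
$t_\varepsilon(j_0)\cat\cdots\cat t_\varepsilon(j_{m-1})$ arising from copies.
By Lemma \ref{lemma-seq} and elementarity, there is an $\eta\in\Sigma$ with
$\beta<\eta<\delta$ such that $y^\eta$ fits $B$. Let
$\vec s=t_\eta(i_0)\cat\cdots\cat t_\eta(i_{m-1})\in B_\eta$, and let
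\[
V=\{\vec z^{\,0}{}\cat\cdots\cat\vec z^{\,m-1}\in(X^n)^m:
\vec z^{\,l}\notin W_{i_k}\text{ whenever }t_\delta(i_k)=t_\delta(i_l)\}.
\]
If $t_\delta(i_k)=t_\delta(i_l)$, then
$y^\eta(\vec a^{\,i_l})=y^\eta(\vec a^{\,i_k})\notin W_{i_k}$. So $V$ is an
open neighborhood of $y^\eta(\vec s)$. Hence there is a $\vec u\in B^\infty$,
of some level $\zeta<\eta$, with $\vec u\tl\vec s$ and $K(\vec u)\subseteq V$.
Extending $\vec u$ within $B^\infty$, we may assume that $\zeta\ge\beta$. Since
$\vec u\in B^\infty\cap M$, there is a copy $(q,\varepsilon)\in M$ with
\[
\varepsilon>\zeta\qquad\text{and}\qquad
t_\zeta(j_0)\cat\cdots\cat t_\zeta(j_{m-1})=\vec u.
\]
For this copy:
\begin{itemize}
\item[(e)] If $\varphi_r(i_k)=\varphi_r(i_l)$, then $i_k,j_l$ avoid each other
at $\zeta$.
\end{itemize}
To see this, suppose first that $t_\delta(i_k)=t_\delta(i_l)$. Then $i_k$
avoids $j_l$ at $\zeta$ because $K(\vec u)\subseteq V$, and $j_l$ avoids $i_k$
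at $\zeta$ because $\vec u\tl\vec s$. Otherwise, since $\delta\in D_r$, $(**)$
says that $i_k,i_l$ avoid each other at $\delta$. They then do so at $\beta$,
and (d) and (a) apply.

We verify that $(\varphi_q\cup\varphi_r,D_q\cup D_r)$ is a condition. By (1),
$\varphi_q\cup\varphi_r$ is a function. Consider two members of its domain with
the same value, and a $\gamma\in D_q\cup D_r$ which is at most both.

If both are below $\delta$, then both are in $\dom(\varphi_q)$ and
$\gamma\in D_q$, so $(*)$ and $(**)$ hold.

If both are in $\dom(\varphi_r)$, then $(*)$ holds, and $(**)$ needs checking
only for $\gamma\in D_q\setminus D_r$. Then $\beta<\gamma<\delta$, so the two
members are some $i_k,i_l$. Now $(**)$ at $\gamma$ follows from $(**)$ at
$\delta$ and the choice of $\beta$.

In the remaining case the two members are some $i_k,j_l$, with
$\varphi_r(i_k)=\varphi_r(i_l)$, and $\gamma\in D_q$. By (e) and (a), $(*)$
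holds in both directions, and $(**)$ holds if $\gamma\ge\varepsilon$. If
$\gamma<\varepsilon$, then $\gamma\in D_r\cap\delta$. In that case either
$t_\gamma(i_k)=t_\gamma(i_l)=t_\gamma(j_l)$, or $i_k,i_l$ avoid each other at
$\gamma$ and (d) applies.
\end{proof}

Next we show that the limit points accumulate at one another along every
stationary set.

\begin{lemma}
\label{lemma-acc}
Let $\Sigma\subseteq E_0$ be stationary. Then for club many $\delta\in E_0$:
for all $n\ge1$ and all $\vec a\in(\omega_1\setminus\delta)^n$,
\[
y^\delta(\vec a)\in\cl\{y^\gamma(\vec a):\gamma\in\Sigma\cap\delta\}.
\]
\end{lemma}
\begin{proof}
If not, there are an $n$ and a stationary $I\subseteq E_0$ such that for each
$\delta\in I$ we have a tuple $\vec a^{\,\delta}\in(\omega_1\setminus\delta)^n$
and a closed neighborhood $W_\delta$ of $y^\delta(\vec a^{\,\delta})$ which
contains no $y^\gamma(\vec a^{\,\delta})$ with $\gamma\in\Sigma\cap\delta$.
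Take $\varphi$ from Lemma \ref{lemma-sep}, and a stationary $I'\subseteq I$ on
which $\varphi$ is constant. Let $B$ be the tree of all restrictions of the
$\tau_\delta(\vec a^{\,\delta})$, for $\delta\in I'$.

Fix $\delta\in I'$ such that $y^\delta$ fits $B$. There is then a
$\vec u\in B$ with $\vec u\tl\tau_\delta(\vec a^{\,\delta})$ and
$K(\vec u)\subseteq W_\delta$. For some $j\in I'$, the tuple $\vec a^{\,j}$ has
type $\vec u$. But then $\vec a^{\,j}\tl\vec a^{\,\delta}$ and
$x(\vec a^{\,j})\in W_\delta$, contradicting $(*)$.
\end{proof}

This is what is needed to force neighborhoods which miss the limit points along
a club. The intervals in the following poset keep the generic set closed, as in
Baumgartner's forcing for adding a club with finite conditions \cite{Ba}.

\begin{lemma}
\label{lemma-club}
There are a club $E\subseteq E_0$, an uncountable $I\subseteq\omega_1$, and
closed neighborhoods $W_a$ of $x_a$, for $a\in I$, such that
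$y^\gamma(a)\notin W_a$ whenever $a\in I$, $\gamma\in E$, and $\gamma\le a$.
\end{lemma}
\begin{proof}
For each $a$, fix a countable local base $\WW_a$ of closed neighborhoods of
$x_a$. Let $\QQQ$ consist of the triples $p=(\NN_p,W_p,J_p)$ such that:
\begin{enumerate}
\item $\NN_p$ is a finite $\in$--chain of countable $N\prec H(\theta)$ with
$E_0\in N$.
\item $W_p$ is a finite partial function on $\omega_1$ with $W_p(a)\in\WW_a$.
\item $J_p$ is a finite set of intervals $(\alpha,\beta]$ of countable
ordinals, none of which contains $\delta_N$ for any $N\in\NN_p$.
\item If $N\in\NN_p$, $a\in\dom(W_p)$, and $\delta_N\le a$, then
$y^{\delta_N}(a)\notin W_p(a)$.
\end{enumerate}
Order $\QQQ$ by reverse inclusion in each coordinate. For $0<\xi<\omega_1$,
each of the following holds on a dense set of conditions $p$.
\begin{itemize}
\item $\delta_N>\xi$ for some $N\in\NN_p$. To get this, add an $N$ which
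contains $p$ and $\xi$.
\item Either $\xi=\delta_N$ for some $N\in\NN_p$, or $\xi\in\bigcup J_p$. If
the first fails, add a suitable $(\alpha,\xi]$.
\item $\dom(W_p)$ has an element above $\xi$. Choose a large $a$ such that
$x_a$ is outside the countable set
$\{y^{\delta_N}(s):N\in\NN_p,\ s\in T_{\delta_N}\}$, and give it a neighborhood
small enough to satisfy (4).
\end{itemize}
A filter meeting these dense sets gives $I$, the $W_a$, and the unbounded set
$E$ of all $\delta_N$ which occur in it. A countable limit point of $E$ cannot
lie in any interval from the filter, so $E$ is closed. It remains to show that
$\QQQ$ is proper.

For $N\in\NN_q$, let
\[
q|N=\bigl(\NN_q\cap N,\ W_q\res\delta_N,\
\{(\alpha,\beta]\in J_q:\beta<\delta_N\}\bigr).
\]
Let $M$ be a countable elementary submodel of a large enough $H(\chi)$
containing all the objects above. Put $\delta=\delta_M$ and
$N_0=M\cap H(\theta)$. Given $p\in\QQQ\cap M$, adding $N_0$ to $\NN_p$ produces
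a condition $p'$. Fix a dense open $\DD\in M$ and an $r\in\DD$ with $r\le p'$.
Then $r|N_0\in M$. Let $N_0\in N_1\in\dots\in N_{m-1}$ list
$\NN_r\setminus N_0$.

Let $Z_m$ be the set of all $(\delta_{N'_0},\dots,\delta_{N'_{m-1}})$ such that
for some $q\in\DD$, the last $m$ members of $\NN_q$ are
$N'_0\in\dots\in N'_{m-1}$, and $q|N'_0=r|N_0$. By downward recursion on $k<m$,
let
\[
Z_k=\{\sigma\in(\omega_1)^k:\{\gamma:\sigma\cat\gamma\in Z_{k+1}\}
\text{ is stationary}\}.
\]
All the $Z_k$ belong to $N_0$. By downward induction,
$(\delta_{N_0},\dots,\delta_{N_{k-1}})\in Z_k$: the set
$\{\gamma:(\delta_{N_0},\dots,\delta_{N_{k-1}},\gamma)\in Z_{k+1}\}$ belongs to
$N_k$ and contains $\delta_{N_k}$, so it is stationary. In particular, the
empty sequence is in $Z_0$.

Let $A=\dom(W_r)\setminus\delta$. By (4), $y^\delta(a)\notin W_r(a)$ for all
$a\in A$. If $\Sigma\in M$ is a stationary subset of $E_0$, then $\delta$ lies
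in the club given by Lemma \ref{lemma-acc}. So there is a
$\gamma\in\Sigma\cap\delta$ such that
\[
y^\gamma(a)\notin W_r(a)\quad\text{for all }a\in A. \tag{$\dagger$}
\]
Using this $m$ times, choose $\gamma_0,\dots,\gamma_{m-1}<\delta$, each
satisfying $(\dagger)$, with $(\gamma_0,\dots,\gamma_{k-1})\in Z_k$ for all
$k\le m$. Take $q\in\DD\cap M$ witnessing that
$(\gamma_0,\dots,\gamma_{m-1})\in Z_m$.

The coordinatewise union of $q$ and $r$ is a condition. Clauses (1) and (2)
hold because $q\in M$ and $q$ extends $r|N_0$. For (3), the intervals in $J_q$
lie below $\delta$, while those in $J_r\setminus J_q$ lie above $\delta$. The
only new instances of (4) involve some $\gamma_k$ and some $a\in A$, and these
hold by $(\dagger)$. Thus $p'$ is $(M,\QQQ)$--generic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-left}]
Take $E$, $I$, and the $W_a$ from Lemma \ref{lemma-club}. Apply Lemma
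\ref{lemma-sep} with $\Sigma=E$, $n=1$, and $\vec a^{\,i}=(i)$. Let
$I'\subseteq I$ be uncountable with $\varphi$ constant on $I'$. Then
$x_b\notin W_a$ whenever $a,b\in I'$ and $b\tl a$, so $Y'=\{x_a:a\in I'\}$ is
as required.
\end{proof}

\section{Dissipated Compacta}
\label{sec-dis}

Throughout this section, assume MM and let $X$ be an HL compactum. The three
lemmas use only the following consequence of PFA (see \cite{To}): every open
graph on an uncountable separable metric space has an uncountable set which is
complete or independent. The first lemma is a variant of Kunen's three point
argument \cite[Section 4]{KuL}.

\begin{lemma}
\label{lemma-three}
Let $f:X\to Q$, and let $z_\alpha\in Q$, for $\alpha<\omega_1$, be distinct.
For each $\alpha$, let $P^0_\alpha,P^1_\alpha,P^2_\alpha$ be disjoint closed
sets whose interiors all meet $f\iv\{z_\alpha\}$, and let
\[
Z_\alpha=\bigcup_{i<j<3}f(P^i_\alpha)\cap f(P^j_\alpha).
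\]
Then some $Z_\alpha$ contains uncountably many of the $z_\beta$.
\end{lemma}
\begin{proof}
If not, thin the sequence so that $z_\beta\notin Z_\alpha$ whenever
$\alpha<\beta$. For $i<3$, let $G_i$ be the graph which joins $\alpha$ and
$\beta$ iff $z_\alpha\notin f(P^i_\beta)$ and $z_\beta\notin f(P^i_\alpha)$.
This graph is open when we identify $\alpha$ with the point
$(z_\alpha,f(P^i_\alpha))$ in the product of $Q$ and its hyperspace. An
uncountable complete set for $G_i$ would give an uncountable discrete subspace
of $X$, by choosing a point of $f\iv\{z_\alpha\}$ in the interior of each
$P^i_\alpha$. So there is an uncountable $A$ which is independent for all three
graphs.

Let $\alpha<\beta$ be in $A$. Since $z_\beta\in f(P^i_\alpha)$ for at most one
$i$, we have $z_\alpha\in f(P^i_\beta)$ for at least two $i$. Thus
$z_\alpha\in Z_\beta$. Now choose $\beta\in A$ so large that
$\{z_\alpha:\alpha\in A\cap\beta\}$ is dense in $\{z_\alpha:\alpha\in A\}$. The
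closed set $Z_\beta$ then contains $z_\alpha$ for all $\alpha\in A$, a
contradiction.
\end{proof}

\begin{lemma}
\label{lemma-inf}
If $f:X\to Q$ is $\aleph_0$--tight, then only countably many fibers of $f$ are
infinite.
\end{lemma}
\begin{proof}
Call a closed $R\subseteq X$ \emph{large} iff $R\cap f\iv\{z\}$ is infinite for
uncountably many $z$. Suppose that $R$ is large. Lemma \ref{lemma-three},
applied to $f\res R$, gives disjoint closed $P^0,P^1\subseteq R$ such that
$C=f(P^0)\cap f(P^1)$ contains uncountably many of these $z$. Write
$R=R^0\cup R^1$, with each $R^i$ closed and disjoint from $P^i$. For some $i$,
the set $R^i\cap f\iv(C)$ is large. By separating two condensation points of
the corresponding set of $z$, we find in it two large sets with disjoint
images. These two sets miss $P^i$, and their images lie in $f(P^i)$.

So if $X$ were large, we could build large sets $R_\sigma$ and closed sets
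$G_\sigma\subseteq R_\sigma$, for $\sigma\in2^{<\omega}$, such that
$R_{\sigma\cat0}$ and $R_{\sigma\cat1}$ are subsets of
$R_\sigma\setminus G_\sigma$ whose images are disjoint subsets of
$f(G_\sigma)$. The compact set
$H=\bigcap_n\bigcup_{\sigma\in2^n}f(R_\sigma)$ is uncountable. The closed sets
$f\iv(H)\cap\bigcup_{\sigma\in2^n}G_\sigma$, for $n<\omega$, are pairwise
disjoint, and each has image $H$. They form an infinite loose family.
\end{proof}

\begin{lemma}
\label{lemma-fin}
If there is a finite-to-one $f:X\to Q$, then there is an at most two-to-one
map $X\to Q$.
\end{lemma}
\begin{proof}
Call a set \emph{big} iff it has at least three points. We claim that for every
$h:X\to Q$, there is a finer $h':X\to Q$ such that only countably many big
fibers of $h$ are also fibers of $h'$.

Suppose that this fails for $h$. Recursively choose distinct $z_\alpha$, sets
$P^i_\alpha$ as in Lemma \ref{lemma-three} for $h$, and maps
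$\psi_\alpha:X\to[0,1]$ with value $i/2$ on $P^i_\alpha$. At stage $\beta$, the
failure of the claim lets us choose $z_\beta$ so that $h\iv\{z_\beta\}$ is big
and every $\psi_\alpha$ with $\alpha<\beta$ is constant on it. Then
$z_\beta\notin Z_\alpha$ for $\alpha<\beta$, contradicting Lemma
\ref{lemma-three}.

Let $h_0=f$ and $h_{n+1}=(h_n)'$, and let $g=(h_n)_{n<\omega}$. The fibers of
$f$ are finite, so each fiber of $g$ is a fiber of $h_n$ for all large $n$.
Hence $g$ has only countably many big fibers, and they are finite. Adjoin to
$g$ countably many real-valued maps which separate the points in these fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dis}]
$(1)\to(2)$ is trivial, and $(2)\to(1)$ is Lemma \ref{lemma-fin}. For
$(2)\to(3)$: if $f$ is finite-to-one, then for any $g$, the map $(f,g)$ is
finer than $g$ and finite-to-one, and hence $\aleph_0$--tight.

For $(3)\to(2)$, suppose that $X$ is $\aleph_0$--dissipated and that every map
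$X\to Q$ has an infinite fiber. Recursively choose $\aleph_0$--tight maps
$f_\alpha:X\to Q$ and points $x_\alpha\in X$, for $\alpha<\omega_1$, so that:
\begin{itemize}
\item For $\xi<\alpha$, $f_\alpha$ is finer than $f_\xi$ and has $\{x_\xi\}$ as
a fiber.
\item $x_\alpha$ lies in an infinite fiber of $f_\alpha$.
\end{itemize}
This is possible because the points of $X$ are zero sets. Let
$F=(f_\alpha)_{\alpha<\omega_1}:X\to Q^{\omega_1}$. The points $F(x_\alpha)$
are distinct, so they form an uncountable subset $Y$ of the HL compactum
$F(X)$.

If $\gamma\le\alpha$, then $x_\alpha$ lies in an infinite fiber of $f_\gamma$.
So by Lemma \ref{lemma-inf}, each $f_\gamma$ takes only countably many values
on the $x_\alpha$. But for every $g:F(X)\to Q$, the map $g\circ F$ factors
through some $f_\gamma$. Thus $g(Y)$ is always countable, contradicting
Corollary \ref{cor-hl}.
\end{proof}

\end{document}
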